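\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sM}{\mathscr M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A short proof of the local limit theorem\\ for the focusing discrete NLS}
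\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krishnan and Ray determined the local limits of the Gibbs measure of the focusing discrete nonlinear Schr\"odinger equation on a large torus, in dimension $d\ge3$ and for nonlinearity $p>4$. Depending on the parameters, one sees a massive Gaussian free field, a massless field shifted by a random constant, or a mixture of massive fields. We give a short, self-contained proof of their theorem, whose only non-elementary input is Gaussian concentration. A truncation removes the soliton at subexponential cost, and spatial averages of what remains are compared with those of a free field of slightly larger mass. This one comparison covers both massive phases and the critical temperature, and it works for every $p>2$. We also show that the mixture is trivial for all but countably many values of the coupling.
\end{abstract}

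\section{Introduction and main results}\label{sec:intro}

In the focusing nonlinear Schr\"odinger equation (\textbf{NLS}), dispersion spreads a wave out while the nonlinearity gathers it into solitons. Gibbs measures give a way to ask which effect prevails for a typical wave. This article concerns the lattice Gibbs measure introduced by Dey, Kirkpatrick and Krishnan \cite{DKK}. Its infinite volume limit was identified by Krishnan and Ray \cite{KR}, and our purpose is to give a much shorter proof of their theorem.

Let $d\ge3$, $\bT_n^d=(\bZ/n\bZ)^d$ and $N=n^d$. For $p>2$ and $\nu\ge0$, put
\[
\kappa:=\frac2p\,\nu^{(p-2)/2},\qquad
\cH_N(\psi):=\norm{\nabla\psi}_2^2-\kappa N^{1-p/2}\norm{\psi}_p^p,\qquad \psi:\bT_n^d\to\bC .
\]
Here $\norm{\nabla\psi}_2^2$ is the sum of $|\psi(x)-\psi(y)|^2$ over the edges $\{x,y\}$. The \textbf{focusing NLS field} $\Psi_N$ at inverse temperature $\theta>0$ has law
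\begin{equation}\label{eq:psi}
\frac1{\cZ_N}\,e^{-\theta\cH_N(\psi)}\,d\psi\qquad\text{on}\qquad \cB_N:=\{\psi:\norm{\psi}_2^2\le N\}.
\end{equation}
We take $d\psi$ to be $(\theta/\pi)^N$ times Lebesgue measure on $\bC^N$, a normalization which affects only $\cZ_N$. A sequence of fields \textbf{converges locally} if its restriction to each finite $A\subset\bZ^d$ converges in law.

To describe the limits, set $\lambda(k)=4\sum_{i=1}^d\sin^2(\pi k_i)$ and
\[
\mathsf G_m(x):=\int_{[0,1]^d}\frac{e^{2\pi i k\cdot x}}{\lambda(k)+m}\,dk,\qquad
g(m):=\mathsf G_m(0),\qquad C_d:=g(0)<\infty .
\]
The complex \textbf{Gaussian free field} (GFF) of mass $m\ge0$ is the circularly symmetric Gaussian field $\Phi_m$ on $\bZ^d$ with $\bE\,\Phi_m(x)\overline{\Phi_m(y)}=\mathsf G_m(x-y)$. For a random $M$, the field $\Phi_M$ is obtained by first sampling the mass. The function $g$ is continuous and decreases strictly from $C_d$ to $0$. We may therefore define a continuous function $m(\cdot)$ on $(0,\infty)$ by
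\begin{equation}\label{eq:mass}
g(m(b))=\min\{b,C_d\}.
\end{equation}
It is positive and strictly decreasing on $(0,C_d)$, and it vanishes on $[C_d,\infty)$.

The theorem below is \cite[Theorem 1.1]{KR}, together with the refinement of item c given in \cite[Section 5.2]{KR}. The threshold $\nu_c$ and the compact set $\sM$ are defined in Section~\ref{sec:heuristics}.

\begin{thm}\label{thm:main}
Let $d\ge3$, $p>4$ and $\theta>0$. There is $\nu_c=\nu_c(\theta)\in(0,\infty)$ with the following properties.
\begin{enumerate}[a.]
\item If $\theta<C_d$ and $\nu<\nu_c$, then $\Psi_N$ converges locally to $\theta^{-1/2}\Phi_{m(\theta)}$.
\item If $\theta\ge C_d$ and $\nu<\nu_c$, then $\Psi_N$ converges locally to $\theta^{-1/2}\Phi_0+U\one$. Here $U$ is independent of $\Phi_0$ and uniform on the centered disc of radius $\sqrt{1-C_d/\theta}$. In particular, $U=0$ when $\theta=C_d$.
\item If $\nu>\nu_c$, then every subsequence of $(\Psi_N)$ has a locally convergent subsequence. Each limit has the form $\theta^{-1/2}\Phi_M$, where $g(M)=\theta(1-\Xi)$ for a random variable $\Xi$ with values in $\sM\subset(0,1)$. Almost surely $M>0$, and $M>m(\theta)$ if $\theta<C_d$.
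\end{enumerate}
\end{thm}

\begin{rem}
The last inequality is printed as $M<m(\theta)$ in \cite{KR}. This is a misprint: the equation $g(M)=\theta(1-\Xi)$, which also appears there, gives $M>m(\theta)$. The printed inequality would make the second moment of the limit at the origin larger than $1$. That is impossible, since $\bE|\Psi_N(0)|^2\le1$ for all $N$.
\end{rem}

The proof also gives partial answers to two questions raised in \cite[Section 7]{KR}.

\begin{thm}\label{thm:extra}
Let $d\ge3$ and $\theta>0$.
\begin{enumerate}[a.]
\item For $2<p\le4$, item a, the case $\theta=C_d$ of item b, and item c of Theorem~\ref{thm:main} still hold, with $\nu_c\in[0,\infty)$. Moreover, $\nu_c>0$ if $\theta<C_d$ or $p=4$.
\item Let $p>2$. For all but countably many $\nu>\nu_c$, the set $\sM$ is a single point. For these $\nu$, the mass $M$ is deterministic and the whole sequence $(\Psi_N)$ converges locally.
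\end{enumerate}
\end{thm}

\subsection{Heuristics behind the phase transition}\label{sec:heuristics}

The following picture is due to \cite{DKK}. The field places a fraction $a$ of its $\ell^2$-mass in a soliton of height of order $\sqrt N$, and leaves the rest to a Gaussian background. The soliton has energy $NI(a)$, where
\[
I(a):=\inf\{\cH(u):u\in\ell^2(\bZ^d),\ \norm u_2^2=a\},\qquad
\cH(u):=\norm{\nabla u}_2^2-\kappa\norm u_p^p .
\]
The background has free energy $NW(\theta(1-a))$, where
\[
W(b):=\sup_{m\ge0}\,\bigl(K(m)-mb\bigr),\qquad K(m):=\int_{[0,1]^d}\log(\lambda(k)+m)\,dk .
\]
So $a$ should minimize
\begin{equation}\label{eq:F}
F(a):=\theta I(a)+W(\theta(1-a)),\qquad a\in[0,1].
\end{equation}
Let $F_{\min}$ be the minimum of $F$, and let $\sM$ be the set of minimizers. We add a subscript $\nu$, or an argument $\nu$, when the dependence on the coupling matters. Rescaling $u$ gives $I_\nu(a)=\nu^{-1}I_1(\nu a)$ for $\nu>0$, which is the form used in \cite{DKK,KR}. The threshold is the last coupling at which $a=0$ is optimal:
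\begin{equation}\label{eq:nuc}
\nu_c:=\sup\{\nu\ge0:F_{\min}(\nu)=W(\theta)\}.
\end{equation}

A local observer does not see the soliton, only a free field of mass
\[
m_a:=m(\theta(1-a)).
\]
If $\theta(1-a)>C_d$, even the massless field cannot use up the available $\ell^2$-mass. The constant Fourier mode is then free to take part of the surplus, and this produces $U$.

\subsection{Motivations and earlier work}

The measure \eqref{eq:psi} is invariant under the discrete NLS flow, so Theorem~\ref{thm:main} describes the radiation in a statistical version of soliton resolution. Lattice ensembles were used for this purpose by Chatterjee and Kirkpatrick \cite{CK} and by Chatterjee \cite{C}. The idea of separating the large values of the field from the others goes back to these papers. The limiting free energy of \eqref{eq:psi} was computed, with a rate, in \cite{DKK}. We need it without a rate, and we reprove it in that form in Proposition~\ref{prop:free}.

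At $\nu=0$, the measure \eqref{eq:psi} is a variant of the spherical model of Berlin and Kac \cite{BK}, whose limits were studied by Lukkarinen \cite{L} and by Aru and Korzhenkova \cite{AK}. The proof in \cite{KR} is a reduction to this model. It isolates the soliton using the estimates of \cite{DKK}, and lowers the supremum of the remaining field by an induction over dyadic scales. It then analyzes the spherical model with boundary conditions, using moments and a local central limit theorem. The case $\theta=C_d$ needs further estimates that depend on the dimension. We use none of these results. The spherical limit theorem \cite[Theorem 1.2]{KR} is recovered as the case $\nu=0$ of Theorem~\ref{thm:main}.

In the one-dimensional continuum, the analogous transition was found by Tolomeo and Weber \cite{TW}. Forlano, H\"ofer and Tolomeo \cite{FHT} recently identified the limits on both sides of it, using the Bou\'e--Dupuis formula and relative entropy bounds.

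Our strategy is the classical large deviation approach to equivalence of ensembles \cite{DSZ,G}. What is specific to this article is the truncation of Lemma~\ref{lem:split} and the comparison at a slightly increased mass in Proposition~\ref{prop:main}. The subcritical case $\theta>C_d$ is treated separately. There we borrow from \cite{KR} both the representation of the constant mode and the idea of beating the nonlinearity with a Gaussian tail.

\subsection{Outline of the proof}

By translation invariance, it suffices to understand spatial averages of bounded local functions. These averages ignore the soliton, so we never have to condition on it. There are three steps.
\begin{enumerate}
\item We cut the field at height $\sqrt N/\log N$ and round the part above the cut. That part takes only $e^{o(N)}$ values, and the energy essentially dominates the sum of the energies of the two parts. This compares $\Psi_N$ with a translate of a massive GFF (Section~\ref{sec:compare}).
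\item Suppose $\theta(1-a)\le C_d$. Comparing with the GFF of mass $m_a+\eta$ costs a factor $e^{o(\eta)N}$. Under that GFF, a spatial average is atypical with probability at most $2e^{-c\eta N}$. For small $\eta$ the second factor wins, even if $m_a=0$ (Section~\ref{sec:averages}). This settles everything except the subcritical case $\theta>C_d$.
\item In that case we discard the nonlinearity by a union bound. The remaining constraint has probability bounded away from zero, and $U$ can be read off directly (Section~\ref{sec:sub}).
\end{enumerate}

\subsection{Notation and conventions}

Limits and $o(\cdot)$ refer to $N\to\infty$ with all other parameters fixed, unless we say otherwise. The letters $c,C$ denote positive constants that do not depend on $N$. We assume only $p>2$ except where more is stated. We often use that $\norm{\psi}_p\le\norm\psi_2$ and $\norm{\nabla\psi}_2^2\le4d\norm\psi_2^2$.

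\section{GFF preliminaries}\label{sec:gff}

The functions $e_k(x)=N^{-1/2}e^{2\pi ik\cdot x}$, for $k\in(\frac1n\bZ/\bZ)^d$, form an orthonormal basis of eigenvectors of the torus Laplacian $-\Delta$, with eigenvalues $\lambda(k)$. Let $X_k$ be independent standard complex Gaussians, so that $\bE|X_k|^2=1$. For $m\ge0$, let $\gamma_m$ be the law of
\begin{equation}\label{eq:gff}
\phi=\theta^{-1/2}\sum_k(\lambda(k)+m)^{-1/2}X_ke_k ,
\end{equation}
where the term $k=0$ is omitted if $m=0$. For $m>0$, the density of $\gamma_m$ with respect to $d\phi$ is $\exp(-\theta\norm{\nabla\phi}_2^2-\theta m\norm\phi_2^2)\prod_k(\lambda(k)+m)$. The logarithm of the product is $N$ times a Riemann sum for $K(m)$. Hence
\begin{equation}\label{eq:density}
e^{-\theta\norm{\nabla\phi}_2^2}\,d\phi=\exp\bigl(\theta m\norm\phi_2^2-NK(m)+o(N)\bigr)\,\gamma_m(d\phi),
\end{equation}
with an error term that does not depend on $\phi$.

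\begin{lemma}\label{lem:gff}
Fix $m\ge0$ and let $\phi$ have law $\gamma_m$. Then $\phi$ converges locally to $\theta^{-1/2}\Phi_m$, the variance $\bE|\phi(0)|^2$ tends to $g(m)/\theta$, and $N^{-1}\norm\phi_2^2\to g(m)/\theta$ in probability.
\end{lemma}

\begin{proof}
The covariance $\bE\,\phi(x)\overline{\phi(y)}$ is a Riemann sum for $\theta^{-1}\mathsf G_m(x-y)$. These sums converge also when $m=0$. Indeed, $\lambda(k)\ge16|k|^2$, where $|k|$ is the distance from $k$ to $\bZ^d$. If $k'$ lies in the cube of side $1/n$ centered at a grid point $k\ne0$, then $|k'|\le(1+\sqrt d)|k|$. So the step functions defining the sums are dominated by $C|k'|^{-2}$, which is integrable for $d\ge3$. This proves the first two claims.

The variable $N^{-1}\norm\phi_2^2$ has mean $\bE|\phi(0)|^2$. All the numbers $\lambda(k)+m$ occurring in \eqref{eq:gff} are at least $cn^{-2}$, so its variance is
\[
\frac1{\theta^2N^2}\sum_k\frac1{(\lambda(k)+m)^2}\le\frac{Cn^2}N\,\bE|\phi(0)|^2\longrightarrow0.\qedhere
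\]
\end{proof}

Fix a finite nonempty $A\subset\bZ^d$ and a $1$-Lipschitz function $f:\bC^A\to[-1,1]$. Such test functions determine local convergence. Define
\[
S(\psi):=\frac1N\sum_{x\in\bT_n^d}f\bigl((\psi(x+y))_{y\in A}\bigr),\qquad L(m):=\bE f\bigl(\theta^{-1/2}\Phi_m|_A\bigr).
\]
By dominated convergence, $\mathsf G_m(x)$ is continuous in $m\in[0,\infty)$, and hence so is $L$.

We use the Gaussian concentration inequality \cite[Theorem 5.6]{BLM}: if $Y$ is a standard Gaussian vector in $\bR^r$ and $h:\bR^r\to\bR$ is $\ell$-Lipschitz, then $\bP(|h(Y)-\bE h(Y)|\ge\delta)\le2e^{-\delta^2/(2\ell^2)}$.

\begin{lemma}\label{lem:conc}
Fix $m,\delta>0$. For all large $N$,
\[
\gamma_m\bigl(|S-L(m)|\ge2\delta\bigr)\le2\exp\bigl(-\theta m\delta^2N/|A|\bigr).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $S$ is $\sqrt{|A|/N}$-Lipschitz for the norm $\norm\cdot_2$. By \eqref{eq:gff}, $\gamma_m$ is the image of the standard Gaussian measure on $\bR^{2N}$ under a linear map of norm $(2\theta m)^{-1/2}$. Apply concentration with $\ell^2=|A|/(2\theta mN)$. The mean of $S$ tends to $L(m)$, by translation invariance and Lemma~\ref{lem:gff}.
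\end{proof}

\section{The soliton and its background}\label{sec:compare}

\subsection{Truncating the NLS field}

Let $\cV_N$ be the set of $v\in\cB_N$ which take values in $\bZ+i\bZ$ and are nonzero at no more than $\log^2N$ sites. There are $N$ choices for each site and at most $9N$ for each value, so
\begin{equation}\label{eq:count}
|\cV_N|\le(9N^2)^{\log^2N}=e^{o(N)}.
\end{equation}

\begin{lemma}\label{lem:split}
There is a Borel map $\sigma:\cB_N\to\cV_N$ with the following property. Write $v=\sigma(\psi)$, $\phi=\psi-v$ and $a=\norm v_2^2/N$. Then, uniformly in $\psi\in\cB_N$,
\[
\norm\phi_2^2\le(1-a)N+o(N),\qquad
\cH_N(\psi)\ge NI(a)+\norm{\nabla\phi}_2^2-o(N).
\]
\end{lemma}

\begin{proof}
Let $P$ be the nearest point projection of $\bC$ onto the closed centered disc of radius $R=\sqrt N/\log N$, and let $Qz=z-Pz$. By convexity of the disc, $\operatorname{Re}[Qz\,\overline{(Pz-Pw)}]\ge0$ for all $z,w\in\bC$. Adding the same inequality with $z$ and $w$ exchanged gives $\operatorname{Re}[(Qz-Qw)\overline{(Pz-Pw)}]\ge0$. That is,
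\[
|Pz-Pw|^2+|Qz-Qw|^2\le|z-w|^2 .
\]
Apply this at each site with $w=0$, and then along each edge:
\begin{equation}\label{eq:PQ}
\norm{P\psi}_2^2+\norm{Q\psi}_2^2\le\norm\psi_2^2,\qquad
\norm{\nabla P\psi}_2^2+\norm{\nabla Q\psi}_2^2\le\norm{\nabla\psi}_2^2 .
\end{equation}
Also $\norm{P\psi}_p^p\le R^{p-2}N$, so $\norm{P\psi}_p=o(\sqrt N)$.

The function $Q\psi$ is supported on $\{|\psi|>R\}$, which has at most $\log^2N$ sites. Define $v=\sigma(\psi)$ by rounding the real and imaginary parts of $Q\psi$ to integers, towards zero. Then $v\in\cV_N$ and
\[
\norm{v-Q\psi}_2=\norm{\phi-P\psi}_2\le\sqrt2\log N .
\]
All the norms in \eqref{eq:PQ} are $O(\sqrt N)$. So both inequalities remain true, up to $o(N)$, with $(\phi,v)$ in place of $(P\psi,Q\psi)$. The first of them is the first claim.

Next, $\norm\psi_p\le\norm v_p+\norm\phi_p=\norm v_p+o(\sqrt N)$ and $\norm v_p\le\sqrt N$. Hence $\norm\psi_p^p\le\norm v_p^p+o(N^{p/2})$, and therefore
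\[
\cH_N(\psi)\ge\cH_N(v)+\norm{\nabla\phi}_2^2-o(N).
\]
Finally, $\log^2N<n$ for large $N$, so in each of the $d$ directions there is a coordinate hyperplane on which $v$ vanishes. Cut the torus along these hyperplanes and extend $v$ by zero to $\bZ^d$. This changes none of $\norm v_2$, $\norm v_p$, $\norm{\nabla v}_2$. Thus $\cH_N(v)=N\cH(v/\sqrt N)\ge NI(a)$.
\end{proof}

\subsection{Free energy landscape}

We need a few elementary properties of $I$ and $W$. First,
\[
I(a)=\inf_{\norm u_2=1}\bigl(a\norm{\nabla u}_2^2-\kappa a^{p/2}\norm u_p^p\bigr).
\]
The functions under the infimum are uniformly Lipschitz on $[0,1]$, so $I$ is continuous there. The formula also shows that $I$ is nonincreasing in $\nu$. If $\nu'>\nu>0$ and $\kappa'$ corresponds to $\nu'$, it gives
\begin{equation}\label{eq:Iscale}
I(ta)\le tI(a)\quad(t\ge1),\qquad I_{\nu'}(a)\le(\kappa'/\kappa)\,I_\nu(a).
\end{equation}

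Second, $K'=g$ on $[0,\infty)$, so for $b>0$ the supremum defining $W(b)$ is attained at $m(b)$. Testing each of $W(b)$ and $W(b')$ with the optimizer of the other gives
\begin{equation}\label{eq:W}
m(b')(b'-b)\le W(b)-W(b')\le m(b)(b'-b),\qquad 0<b<b'.
\end{equation}
Thus $W'(b)=-m(b)$. In particular, $W$ is strictly decreasing on $(0,C_d]$ and constant on $[C_d,\infty)$. Also $W(0)=\infty$.

For $m\ge0$, put
\begin{equation}\label{eq:Fm}
F_m(a):=\theta I(a)+K(m)-m\theta(1-a).
\end{equation}
Then $F=\sup_{m>0}F_m$, and $F(a)=F_{m_a}(a)$ for $a<1$. So $F$ is lower semicontinuous, and $\sM$ is a nonempty compact subset of $[0,1)$.

The next lemma is essentially contained in \cite{DKK,KR}, and the inequality used for $p\ge4$ is a case of Weinstein's \cite{Wei}. We give direct proofs.

\begin{lemma}\label{lem:landscape}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\nu_c<\infty$. If $p\ge4$ or $\theta<C_d$, then $\nu_c>0$.
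\item If $\nu<\nu_c$, then $F_{\min}=W(\theta)$. If also $\theta\le C_d$, then $\sM=\{0\}$.
\item If $\nu>\nu_c$, then every $a\in\sM$ satisfies $a>0$ and $\theta(1-a)<C_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimum $F_{\min}(\nu)$ is nonincreasing in $\nu$. It is at most $F(0)=W(\theta)$, with equality whenever $I\ge0$ on $[0,1]$, for instance at $\nu=0$. Hence $F_{\min}=W(\theta)$ for $\nu<\nu_c$, and $F_{\min}<W(\theta)$ for $\nu>\nu_c$.

(i) A test function supported on one site gives $I(1/2)\le d-\kappa2^{-p/2}$. This tends to $-\infty$ as $\nu\to\infty$, so $\nu_c<\infty$.

Fourier inversion and Cauchy--Schwarz give $\norm u_\infty^2\le C_d\norm{\nabla u}_2^2$ on $\ell^2(\bZ^d)$. If $p\ge4$ and $\norm u_2\le1$, then $\norm u_p^p\le\norm u_\infty^2\norm u_2^{p-2}\le C_d\norm{\nabla u}_2^2$. So $I\ge0$ on $[0,1]$ as soon as $\kappa C_d\le1$, and $\nu_c>0$.

If $\theta<C_d$, then $I(a)\ge-\kappa a$ gives $F(a)\ge F_{m(\theta)}(a)\ge W(\theta)+\theta(m(\theta)-\kappa)a$. This is at least $W(\theta)$ as soon as $\kappa\le m(\theta)$, so again $\nu_c>0$.

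(ii) Let $\theta\le C_d$, and suppose that $a\in\sM$ is positive. Then $W(\theta(1-a))>W(\theta)=F(a)$, so $I(a)<0$ and in particular $\nu>0$. For $\nu<\nu'<\nu_c$, \eqref{eq:Iscale} gives $F_{\nu'}(a)<F_\nu(a)=W(\theta)$. This contradicts $\nu'<\nu_c$.

(iii) For $a\in\sM$ we have $F(a)<W(\theta)\le W(\theta(1-a))$. Hence $I(a)<0$ and $a>0$. For small $s>0$, minimality together with \eqref{eq:W} and \eqref{eq:Iscale} gives
\[
0\le F(a+s)-F(a)\le\theta s\,\bigl(m_{a+s}+I(a)/a\bigr).
\]
Dividing by $s$ and letting $s\downarrow0$, we get $m_a\ge-I(a)/a>0$. This means that $\theta(1-a)<C_d$.
\end{proof}

\subsection{Comparison with a massive GFF}

\begin{proposition}\label{prop:compare}
Let $B_N\subset\cB_N$ be Borel sets, given for infinitely many $N$. Along a subsequence, there are $v_N\in\cV_N$ and $a\in[0,1]$ such that $\norm{v_N}_2^2/N\to a$ and, for every fixed $m>0$,
\[
\int_{B_N}e^{-\theta\cH_N(\psi)}\,d\psi\le e^{-NF_m(a)+o(N)}\,\gamma_m(E_N),
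\]
where $E_N:=\{\psi-v_N:\psi\in B_N,\ \sigma(\psi)=v_N\}$.
\end{proposition}

\begin{proof}
Partition $B_N$ according to the value of $\sigma$, and let $v_N$ be a value that contributes most to the integral. Pass to a subsequence along which $\norm{v_N}_2^2/N$ has a limit $a$. By \eqref{eq:count}, Lemma~\ref{lem:split} and the continuity of $I$,
\[
\int_{B_N}e^{-\theta\cH_N(\psi)}\,d\psi\le e^{-N\theta I(a)+o(N)}\int_{E_N}e^{-\theta\norm{\nabla\phi}_2^2}\,d\phi .
\]
On $E_N$ we have $\norm\phi_2^2\le(1-a)N+o(N)$, again by Lemma~\ref{lem:split}. Now apply \eqref{eq:density}.
\end{proof}

\begin{proposition}\label{prop:free}
We have $N^{-1}\log\cZ_N\to-F_{\min}$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:compare} to $B_N=\cB_N$, along a subsequence realizing the upper limit. Since $\gamma_m(E_N)\le1$, we obtain
\[
\limsup N^{-1}\log\cZ_N\le-\sup_{m>0}F_m(a)=-F(a)\le-F_{\min}.
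\]

For the lower bound, fix $a\in\sM$ and a finitely supported $u$ with $\norm u_2^2=a$. For large $n$, regard $u$ as a function on the torus. Let $D$ be the set of sites within distance one of its support. Fix $m>m_a$, so that $g(m)<\theta(1-a)$. By Lemma~\ref{lem:gff}, there are sets $E_N'$ with $\gamma_m(E_N')\to1$ on which, uniformly,
\[
\norm\phi_2^2=Ng(m)/\theta+o(N),\qquad \max_{x\in D}|\phi(x)|\le N^{1/4}.
\]
Take $\phi\in E_N'$ and $\psi=\sqrt N\,u+\phi$. The cross terms in $\norm\psi_2^2$ and $\norm{\nabla\psi}_2^2$ involve only $\phi|_D$, so they are $O(N^{3/4})$. Moreover, $\norm\psi_p\ge\norm{\psi|_D}_p\ge\sqrt N\norm u_p-O(N^{1/4})$. Therefore $\psi\in\cB_N$ for large $N$, and
\[
\cH_N(\psi)\le N\cH(u)+\norm{\nabla\phi}_2^2+o(N).
\]
Integrating over $\phi\in E_N'$ and using \eqref{eq:density}, we find
\[
\liminf N^{-1}\log\cZ_N\ge-\theta\cH(u)-\bigl(K(m)-mg(m)\bigr)=-\theta\cH(u)-W(g(m)).
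\]
As $m\downarrow m_a$, the term $W(g(m))$ tends to $W(\min\{\theta(1-a),C_d\})=W(\theta(1-a))$. Finally, $\cH$ is continuous on $\ell^2(\bZ^d)$, so finitely supported functions suffice to compute $I(a)$. Optimizing over $u$ gives the lower bound $-F(a)=-F_{\min}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Spatial averages}\label{sec:averages}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:main}
Suppose that $\theta(1-a)\le C_d$ for all $a\in\sM$. Then every subsequence of $(\Psi_N)$ has a further subsequence converging locally to $\theta^{-1/2}\Phi_{m_\Xi}$, for some random variable $\Xi$ with values in $\sM$.
\end{proposition}

\begin{proof}
Let $\xi(\psi)$ be the point of $\sM$ nearest to $\norm{\sigma(\psi)}_2^2/N$, taking the smaller one in case of a tie. Put $\Xi_N=\xi(\Psi_N)$. We claim that for every test function $f$ as in Section~\ref{sec:gff},
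\begin{equation}\label{eq:claim}
S(\Psi_N)-L(m_{\Xi_N})\longrightarrow0\qquad\text{in probability.}
\end{equation}
Granting this, translation invariance and the bound $|f|\le1$ give
\[
\bE f(\Psi_N|_A)=\bE S(\Psi_N)=\bE L(m_{\Xi_N})+o(1).
\]
The variables $\Xi_N$ do not depend on $f$ and lie in the compact set $\sM$, on which $a\mapsto L(m_a)$ is continuous. So it suffices to pass to a subsequence along which $\Xi_N$ converges in law.

Suppose that \eqref{eq:claim} fails. Then for some $\delta>0$ and infinitely many $N$, the set
\[
B_N:=\{\psi\in\cB_N:|S(\psi)-L(m_{\xi(\psi)})|>4\delta\}
\]
satisfies $\bP(\Psi_N\in B_N)\ge\delta$. Take $v_N$, $a$ and $E_N$ from Proposition~\ref{prop:compare}. By that proposition and Proposition~\ref{prop:free}, for every $m>0$,
\begin{equation}\label{eq:lower}
\gamma_m(E_N)\ge\exp\bigl(-N\,(F_{\min}-F_m(a))+o(N)\bigr).
\end{equation}
Since $\gamma_m(E_N)\le1$, we get $F_m(a)\le F_{\min}$ for all $m>0$. Hence $a\in\sM$.

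On the set $\{\sigma=v_N\}$, the function $\xi$ is constant, and its value tends to $a$ because $a\in\sM$. Subtracting $v_N$ changes a field at no more than $\log^2N$ sites, and so changes $S$ by at most $2|A|\log^2N/N$. Consequently,
\[
|S(\phi)-L(m_a)|\ge4\delta-o(1)\qquad\text{uniformly in }\phi\in E_N .
\]
Now take $m=m_a+\eta$, where $\eta>0$ is so small that $|L(m)-L(m_a)|<\delta$. For large $N$ we then have $E_N\subset\{|S-L(m)|\ge2\delta\}$. Since $m\ge\eta$, Lemma~\ref{lem:conc} gives
\[
\gamma_m(E_N)\le2\exp\bigl(-\theta\eta\delta^2N/|A|\bigr).
\]
Compare this with \eqref{eq:lower}, and use $F_{\min}=F_{m_a}(a)$ and \eqref{eq:Fm}. For all small $\eta>0$,
\[
\frac{\theta\delta^2}{|A|}\le\frac{F_{m_a}(a)-F_{m_a+\eta}(a)}\eta=\theta(1-a)-\frac1\eta\int_{m_a}^{m_a+\eta}g(s)\,ds .
\]
By hypothesis $\theta(1-a)\le C_d$, so $g(m_a)=\theta(1-a)$. The right side therefore tends to $0$ as $\eta\downarrow0$, which is a contradiction.
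\end{proof}

\subsection{The subcritical phase $\nu<\nu_c$}\label{sec:sub}

Lemma~\ref{lem:landscape}(i) shows that $\nu_c\in(0,\infty)$ for $p>4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, items a and b, for $\theta\le C_d$]
By Lemma~\ref{lem:landscape}(ii), $\sM=\{0\}$. Proposition~\ref{prop:main} then shows that the whole sequence converges locally to $\theta^{-1/2}\Phi_{m(\theta)}$. For $\theta=C_d$ we have $m(\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item b, for $\theta>C_d$]
We first rule out a soliton. Choose $\nu'\in(\nu,\nu_c)$, with corresponding constant $\kappa'>\kappa$. Proposition~\ref{prop:free} and Lemma~\ref{lem:landscape}(ii) give
\[
\bE\exp\bigl(\theta(\kappa'-\kappa)N^{1-p/2}\norm{\Psi_N}_p^p\bigr)=\frac{\cZ_N(\nu')}{\cZ_N(\nu)}=e^{o(N)}.
\]
By Markov's inequality, for each $\eps>0$,
\begin{equation}\label{eq:nospike}
\bP\bigl(\norm{\Psi_N}_\infty>\eps\sqrt N\bigr)\le\exp\bigl(-\theta(\kappa'-\kappa)\eps^pN+o(N)\bigr)\longrightarrow0 .
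\end{equation}

Let $\phi$ have law $\gamma_0$, and let $Z$ be independent of $\phi$ and uniform on the unit disc. Put
\[
\psi=\phi+Z\one,\qquad t=\norm\psi_\infty,\qquad V=\theta\kappa N^{1-p/2}\norm\psi_p^p .
\]
The decomposition of a field into its mean and a part of mean zero is orthogonal. The gradient does not depend on the mean, and on $\cB_N$ the mean has modulus at most one. So the law of $\Psi_N$, conditioned on $\norm{\Psi_N}_\infty\le\eps\sqrt N$, is the law of $\psi$ reweighted by $w_N/\bE w_N$, where
\[
w_N:=e^V\,1_{\{\psi\in\cB_N,\ t\le\eps\sqrt N\}} .
\]

The variables $\phi(x)$ are Gaussian with bounded variance, and $|Z|\le1$. Hence there is $c>0$ such that $\bE e^{2ct^2}\le\sum_x\bE e^{2c|\psi(x)|^2}\le CN$. It follows that
\begin{equation}\label{eq:tail}
\bE\bigl[e^{ct^2};\,t>\log N\bigr]\le CNe^{-c\log^2N}\longrightarrow0 .
\end{equation}
On $\cB_N$ we have $\norm\psi_p^p\le t^{p-2}N$, and so
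\[
0\le V\le\theta\kappa\,t^2\,\bigl(t/\sqrt N\bigr)^{p-4}.
\]
We now use $p>4$, in two ways. First, we can fix $\eps>0$ with $\theta\kappa\eps^{p-4}\le c$, and then $w_N\le e^{ct^2}$. Second, $V\to0$ uniformly on $\{\psi\in\cB_N,\ t\le\log N\}$. Together with \eqref{eq:tail}, these two facts give
\[
\bE\,\bigl|w_N-1_{\{\psi\in\cB_N\}}\bigr|\longrightarrow0 .
\]

The event $\{\psi\in\cB_N\}$ equals $\{N^{-1}\norm\phi_2^2+|Z|^2\le1\}$. By Lemma~\ref{lem:gff}, $N^{-1}\norm\phi_2^2\to C_d/\theta$ in probability, and $|Z|^2$ is uniform on $[0,1]$. Therefore
\[
\bE\,\bigl|w_N-1_{\{|Z|^2\le1-C_d/\theta\}}\bigr|\longrightarrow0 .
\]
The event in this display has probability $1-C_d/\theta>0$. Conditioning on it turns $Z$ into $U$ and leaves $\phi$ unchanged and independent. In view of \eqref{eq:nospike}, the total variation distance between the laws of $\Psi_N$ and $\phi+U\one$ tends to zero. By Lemma~\ref{lem:gff}, $\phi$ converges locally to $\theta^{-1/2}\Phi_0$, which completes the proof.
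\end{proof}

\subsection{The supercritical phase $\nu>\nu_c$}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item c]
By Lemma~\ref{lem:landscape}(iii), $\sM\subset(0,1)$ and $\theta(1-a)<C_d$ for all $a\in\sM$. So Proposition~\ref{prop:main} applies. Subsequential limits exist, and each has the form $\theta^{-1/2}\Phi_M$ with $M=m_\Xi$ and $\Xi\in\sM$. Since $g(M)=\theta(1-\Xi)<C_d$, we have $M>0$. If $\theta<C_d$, then $g(M)<\theta=g(m(\theta))$, so $M>m(\theta)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:extra}}

The assumption $p>4$ was used only for the positivity of $\nu_c$ and in the subcritical case $\theta>C_d$. With Lemma~\ref{lem:landscape}(i), this proves item a.

For item b we use the standard exchange argument for monotonicity of minimizers \cite{T}. Recall that $I_\nu(a)=\nu^{-1}I_1(\nu a)$ and $W'=-m$. Hence $\nu\sM(\nu)$ is the set of minimizers on $[0,\nu)$ of
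\[
J_\nu(s):=\frac\nu\theta\bigl(F_\nu(s/\nu)-W(\theta)\bigr)=I_1(s)+\int_0^sm\bigl(\theta(1-r/\nu)\bigr)\,dr .
\]
Let $\nu_c<\nu<\nu'$, $s\in\nu\sM(\nu)$ and $s'\in\nu'\sM(\nu')$. Suppose that $s'<s$. Adding the inequalities $J_\nu(s)\le J_\nu(s')$ and $J_{\nu'}(s')\le J_{\nu'}(s)$ gives
\[
\int_{s'}^s\Bigl[m\bigl(\theta(1-r/\nu)\bigr)-m\bigl(\theta(1-r/\nu')\bigr)\Bigr]\,dr\le0 .
\]
The integrand is nonnegative. It is strictly positive near $r=s$, because $\theta(1-s/\nu)<C_d$ by Lemma~\ref{lem:landscape}(iii). This contradiction shows that $s\le s'$.

The open intervals $(\nu\min\sM(\nu),\,\nu\max\sM(\nu))$, for $\nu>\nu_c$, are therefore pairwise disjoint. At most countably many of them can be nonempty. For every other $\nu>\nu_c$, the set $\sM$ is a single point, and Proposition~\ref{prop:main} gives convergence of the whole sequence. \qed

\section{Open questions}

\begin{enumerate}
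\item \textbf{Exceptional couplings.} Theorem~\ref{thm:extra} leaves open whether $\sM$ is a single point for every $\nu>\nu_c$, as is expected in \cite{DKK,KR}.

\item \textbf{The critical curve.} For $\theta\le C_d$, Proposition~\ref{prop:main} applies also at $\nu=\nu_c$, so every limit there is a mixture of free fields indexed by $\sM$. Our estimates are accurate only up to factors $e^{o(N)}$ and do not determine the weights.

\item \textbf{The shift for $p\le4$.} Let $\theta>C_d$ and $\nu<\nu_c$. When $p\le4$, the tilt $V$ no longer tends to zero on typical fields. We expect it to bias the law of $U$ towards the boundary of the disc, but we have not proved this.
\end{enumerate}

\end{document}
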